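\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}\enskip}{\hfill$\square$\vspace*{2ex}}

\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cJ{{\cal J}}
\def\cM{{\cal M}}
\def\cP{{\cal P}}

\begin{document}

\title{\huge\bf Linear paths and other expansions\\ in many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-color Ramsey number of the $k$-uniform linear path with three edges has been
conjectured to be $r+3k-3$. We disprove this for every $k\geq 3$, even asymptotically.
For triple systems we obtain the lower bound $\frac65 r-O(\log r)$, which also holds
for the linear triangle. In the other direction, we use the delta-system method to find
the Ramsey number of the $k$-expansion of any graph $G$, up to an error that is exponentially
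small in $k$. As $r\to\infty$ it is close to $(\sigma(G)-1)r$, where $\sigma$ is the cross-cut number.
\end{abstract}

\section{Definitions: expansion, kernel, Ramsey number}

A {\it $k$-graph} is a family of $k$-element sets, called its edges or members.
Graphs and hypergraphs to be embedded have no isolated vertices.
A $k$-graph $H$ is {\it linear} if two distinct edges share at most one vertex.
We write $\tau(H)$ for the size of a smallest set meeting every edge, and $[n]$ for $\{1,\dots,n\}$.

Distinct sets $F_1,\dots,F_s$ form a {\it $\Delta$-system} with {\it kernel} $A$ if any two of
them intersect exactly in $A$. The {\it kernel degree} $\deg^*_{\cF}(A)$ is the largest size of
such a system in the family $\cF$.

The {\it $k$-expansion} $G^{(k)}$ of a graph $G$ arises by adding $k-2$ private new vertices to every edge.
The expansions of the path and of the cycle with $\ell$ edges are the {\it linear} (or loose)
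{\it path} $\cP^{(k)}_\ell$ and {\it cycle} $\cC^{(k)}_\ell$.
Following F\"uredi~\cite{F14}, let
\begin{equation}\label{eq:sigma}
 \sigma(G):=\min\{|X|+e(G-X): X \mbox{ is an independent set of } G\}.
\end{equation}
A {\it cross-cut} of a hypergraph is a set meeting every edge in exactly one vertex.
Every cross-cut $Y$ of $G^{(k)}$ has at least $\sigma(G)$ elements. Indeed, $X:=Y\cap V(G)$ is
independent, and each edge of $G-X$ has one of its new vertices in $Y$.
For paths and cycles with $\ell$ edges we have $\tau=\sigma=\lceil \ell/2\rceil$.

The {\it Ramsey number} $R_r(H)$ of a $k$-graph $H$ is the least $n$ such that every
$r$-coloring of ${[n]\choose k}$ contains a monochromatic copy of $H$.
Thus $R_r(H)>n$ if and only if ${[n]\choose k}$ is the union of $r$ families,
not necessarily disjoint, each of which is $H$-free.
Throughout, $H$ and $k$ are fixed and $r\to\infty$.

The union bound gives the following lemma.

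\begin{lemma}\label{le:cover}
Let ${\cal E}\subseteq{[n]\choose k}$, and suppose that a random family contains each member of ${\cal E}$
with probability at least $p>0$. Then ${\cal E}$ is covered by $1+\lceil k p^{-1}\ln n\rceil$
outcomes of this random family. \hfill$\square$
\end{lemma}

\section{Preliminaries: matchings, paths, triangles}

Split the vertices into $r$ groups of size $\tau(H)-1$, and let the $i$th color consist of the
$k$-sets meeting the $i$th group. This shows
\begin{equation}\label{eq:triv}
  R_r(H)>(\tau(H)-1)r.
\end{equation}
An upper bound comes from the largest color class. F\"uredi~\cite{F14} proved for $k\geq 4$ and
every forest $T$ that a $T^{(k)}$-free family has at most $(\sigma(T)-1+o(1)){n\choose k-1}$ members.
Kostochka, Mubayi, and Verstra\"ete~\cite{KMV} extended this to $k=3$. Hence
\begin{equation}\label{eq:turan}
  R_r(T^{(k)})\leq \big(k(\sigma(T)-1)+o(1)\big)r.
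\end{equation}
Even when $\tau=\sigma$, these two bounds differ by a factor of $k$.

For matchings \eqref{eq:triv} is tight up to an additive constant. If $M$ consists of $\nu$ disjoint $k$-sets, then
$$ R_r(M)=(\nu-1)(r-1)+k\nu. $$
The case $\nu=2$ is Kneser's conjecture, proved by Lov\'asz~\cite{L}, and the general case
is due to Alon, Frankl, and Lov\'asz~\cite{AFL}.

The most studied connected case is the linear path with three edges.
Using $r-1$ stars and a complete $k$-graph on $3k-3$ vertices one gets
$R_r(\cP_3^{(k)})\geq r+3k-3$. It has been \textbf{conjectured} (see~\cite{LP1,LPR}) that
\begin{equation}\label{eq:conj}
  R_r(\cP_3^{(k)})= r+3k-3 \quad\mbox{for all $k\geq 3$ and all $r$}.
\end{equation}
For $k=3$ the value $r+6$ was confirmed for $r\leq 10$ in a series of papers by
Gy\'arf\'as and Raeisi, Jackowska, Polcyn, and Ruci\'nski, see~\cite{GR,JPR,PR,P}.
For large $r$, {\L}uczak and Polcyn~\cite{LP1,LP2} reduced the coefficient $3$ in \eqref{eq:turan}
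to $2$ and then below $2$. Bohman and Zhu~\cite{BZ} proved
\begin{equation}\label{eq:BZ}
  R_r(\cP_3^{(3)})<1.55\, r
\end{equation}
through a connection with the Caccetta--H\"aggkvist problem.
For general $k$, {\L}uczak, Polcyn, and Ruci\'nski~\cite{LPR} showed that $R_r(\cP_3^{(k)})\leq 250r$ when $r>r_0(k)$.
For longer paths the bounds we know of, \eqref{eq:turan} and those of Dudek and Ruci\'nski~\cite{DR},
grow linearly with $k$.

Concerning the linear triangle, Gy\'arf\'as and Raeisi~\cite{GR} proved
$r+5\leq R_r(\cC_3^{(3)})\leq 3r+1$, and showed that the lower bound is exact for $r=2,3$.

\section{Families with centers, an upper bound}

A family $\cF\subseteq{[n]\choose k}$ is {\it centered} if a vertex $z(F)\in F$ has been
selected in each member. Given a probability distribution $\mu$ on $[n]$ and a vertex $z$, put
$$ p_z:=(k-1)!\sum_{F\in\cF,\ z(F)=z}\ \prod_{y\in F\setminus\{z\}}\mu(y). $$
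This is the probability that $k-1$ independent samples from $\mu$, together with $z$, form a member with center $z$.
Let $\rho_t(\cF,\mu)$ be the sum of all the $p_z$ except the $t$ largest.

We would like to delete the $t$ most important centers of every color, and then count the
$k$-sets of the remaining vertices. Removing centers of large stars also appears in~\cite{LP1,LPR}.
The difficulty is that the importance of a center depends on which vertices remain.
A fixed point theorem lets us make all the choices simultaneously.

\begin{theorem}\label{th:fix}
Let $t\geq 1$, $n\geq tr+k$, and ${[n]\choose k}=\cF_0\cup\cF_1\cup\dots\cup\cF_r$, where
$\cF_1,\dots,\cF_r$ are centered. Then there are a real number $\xi\geq n-tr$ and a probability
distribution $\mu$ on $[n]$ with $\max_y\mu(y)\leq 1/\xi$ such that
\begin{equation}\label{eq:fix}
  \xi\leq k^2+k\sum_{c=1}^r\rho_t(\cF_c,\mu)+\frac{k!\,|\cF_0|}{\xi^{k-1}}.
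\end{equation}
\end{theorem}

\begin{proof}
Let $W:=\{w\in[0,1]^n:\sum_z w(z)=t\}$. For ${\bf w}=(w_1,\dots,w_r)\in W^r$ define
$$ x_y:=\max\Big\{0,\,1-\sum_{c=1}^r w_c(y)\Big\},\qquad
   P_{c,z}({\bf w}):=\sum_{F\in\cF_c,\ z(F)=z}\ \prod_{y\in F\setminus\{z\}}x_y. $$
Let $\Phi({\bf w})$ be the set of those $(w_1',\dots,w_r')\in W^r$ in which every $w_c'$ maximizes the linear function
$w\mapsto\sum_z w(z)P_{c,z}({\bf w})$ over $W$.
The set $W^r$ is compact and convex, and the sets $\Phi({\bf w})$ are nonempty and convex.
The graph of $\Phi$ is closed, because the $P_{c,z}$ are continuous.
By Kakutani's theorem~\cite{K} such a map has a fixed point, ${\bf w}\in\Phi({\bf w})$.

For this ${\bf w}$ put $\xi:=\sum_y x_y\geq n-tr\geq k$ and $\mu(y):=x_y/\xi\leq 1/\xi$.
Give a $k$-set $F$ the weight $x(F):=\prod_{y\in F}x_y\leq 1$.
The maximum of $\sum_z w(z)P_{c,z}$ over $W$ is the sum of the $t$ largest $P_{c,z}$, and $w_c$ attains it.
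Also, $x_z\leq 1-w_c(z)$. Therefore
$$ \sum_{F\in\cF_c}x(F)=\sum_z x_zP_{c,z}\leq\sum_z(1-w_c(z))P_{c,z}
   =\frac{\xi^{k-1}}{(k-1)!}\,\rho_t(\cF_c,\mu). $$
On the other hand, all $x_y$ lie in $[0,1]$, so choosing the vertices of $F$ one at a time gives
$$ k!\sum_{F\in{[n]\choose k}}x(F)\geq\xi(\xi-1)\cdots(\xi-k+1)\geq \xi^k-k^2\xi^{k-1}. $$
Compare the two estimates and divide by $\xi^{k-1}$.
\end{proof}

\section{The main results, monochromatic expansions}

Our first theorem shows that the Lov\'asz--Kneser phenomenon never occurs for a connected hypergraph.

\begin{theorem}\label{th:low}
Let $k\geq 3$, and let $H$ be a connected $k$-graph with $t:=\tau(H)-1\geq 1$.
There is an $\varepsilon_k>0$, depending only on $k$, such that
\begin{equation}\label{eq:lowk}
   R_r(H)\geq(1+\varepsilon_k)\,tr-O(1).
\end{equation}
If $k=3$ and $H$ is linear, then
\begin{equation}\label{eq:low3}
   R_r(H)\geq\tfrac65\,tr-O(\log r).
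\end{equation}
\end{theorem}

Thus \eqref{eq:conj} is false for every $k\geq 3$. In particular, both $R_r(\cP_3^{(3)})$ and
$R_r(\cC_3^{(3)})$ are at least $(1.2-o(1))r$.

The second theorem is a Ramsey counterpart of F\"uredi's theorem on linear trees.
The cross-cut number governs this problem too, and the factor $k$ in \eqref{eq:turan}
can be replaced by a factor tending to $1$.

\begin{theorem}\label{th:up}
Let $G$ be a graph on $v$ vertices with $t:=\sigma(G)-1\geq 1$.
Suppose that $k\geq v+2$, and put $m:=\lfloor (k-1)/v\rfloor$. Then
\begin{equation}\label{eq:upG}
  tr-O(\log r)\leq R_r(G^{(k)})\leq\Big(1+k\Big(\frac{t}{t+1}\Big)^{m-1}+o(1)\Big)\,tr.
\end{equation}
For paths, with $\ell\geq 3$ and $t=\lfloor(\ell-1)/2\rfloor$, we have for every $k\geq 4$ that
\begin{equation}\label{eq:upP}
   R_r(\cP_\ell^{(k)})\leq\Big(1+\frac{k}{2^{k-1}}+o(1)\Big)\,tr.
\end{equation}
\end{theorem}

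Consequently, for every graph $G$ that is not a star,
$$ \lim_{k\to\infty}\liminf_{r\to\infty}\frac{R_r(G^{(k)})}{r}
  =\lim_{k\to\infty}\limsup_{r\to\infty}\frac{R_r(G^{(k)})}{r}=\sigma(G)-1. $$
For $\ell=3$ the coefficient in \eqref{eq:upP} is $3/2$ when $k=4$ and $21/16$ when $k=5$.
It replaces the earlier $\min\{k,250\}$.

The idea taken from~\cite{F14} is that almost every edge of a family without $G^{(k)}$ has a center
joined to its other vertices by large $\Delta$-systems. Few centers matter, and $\sigma(G)$ of them
cannot have much in common. Together with Theorem~\ref{th:fix} this gives the upper bounds.
It also indicates where to look for Theorem~\ref{th:low}: next to its $t$ main centers, a color class
may have further centers on a small, disjoint set of vertices.

\section{The constructions}\label{S:constr}

A family is called {\it $t$-split} if it is the union of two families on disjoint vertex sets,
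each with transversal number at most $t$.
It contains no connected $H$ with $\tau(H)>t$.

\medskip\noindent
{\it Proof of \eqref{eq:low3}.}\enskip
Take $6N$ disjoint $t$-element sets, called {\it cells}: $A_j$ for $j\in{\mathbb Z}_{3N}$, and
$B_i$, $C_i$, $U_i$ for $i\in{\mathbb Z}_N$. Let $A$, $B$, $C$, $U$ be the corresponding unions.
The $i$th {\it cluster} is the union of $B_i$, $C_i$, $U_i$ and the three cells $A_j$ with $j\equiv i \pmod N$.
Put
$$ I_j:=A_{j+1}\cup\dots\cup A_{j+N-1}. $$
This is the circular arrangement familiar from the Caccetta--H\"aggkvist problem, see~\cite{BCW}.
For a cell $K$ and a set $S$, let $[K,S]$ be the family of triples having one vertex in $K$ and
two vertices in $S$ outside the cluster of $K$. Consider the following $5N$ families.
\begin{align*}
 \mbox{(I)}\quad & [A_j,\ (A\setminus I_j)\cup U]\ \cup\ [U_i,\ I_j\cup B\cup C], && j\in{\mathbb Z}_{3N},\ i\equiv j \!\!\pmod N,\\
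 \mbox{(II)}\quad & [B_i,\ A\cup B\cup C]\ \cup\ [C_i,\ U], && i\in{\mathbb Z}_N,\\
 \mbox{(III)}\quad & [C_i,\ A\cup C]\ \cup\ [U_i,\ B\cup U], && i\in{\mathbb Z}_N.
\end{align*}
In each of them the two cells are distinct cells of the same cluster, and the two sets $S$ are disjoint.
So each family is $t$-split.

We claim that they cover every triple $E$ meeting three different clusters. There are four cases.

--- \enskip $E\subseteq A\cup U$ and $E$ meets $A$. The indices of the cells $A_j$ met by $E$ cut
${\mathbb Z}_{3N}$ into at most three arcs, one of which has length at least $N$.
If that arc starts at $j$, then $E\cap I_j=\emptyset$, and $E$ is in the first half of (I).

--- \enskip $E$ misses $U$ and meets $B\cup C$. If $E$ meets $B$, it is in the first half of (II).
Otherwise it is in the first half of (III).

--- \enskip $E$ meets $B\cup C$ and has exactly one vertex in $U$, say in $U_i$.
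Then $|E\cap A|\leq 1$. The three sets $I_j$ with $j\equiv i\pmod N$ cover all vertices of $A$ outside the $i$th cluster,
so $E$ is in the second half of (I).

--- \enskip $E$ misses $A$ and has at least two vertices in $U$. If it meets $C$, it is in the second half of (II).
Otherwise it is in the second half of (III).

It remains to cover the triples with two vertices in one cluster.
Given a set $M$ of disjoint pairs, let $\cM$ consist of the triples formed by a pair of $M$ and a vertex
not covered by $M$. This is the exceptional triple system noted in~\cite[Section 6]{F14}.
If two of its members share exactly one vertex, that vertex is the uncovered vertex of both.
Hence a connected linear subhypergraph of $\cM$ has transversal number $1$, and $\cM$ is $H$-free.

Let every cluster choose, uniformly and independently, either one of its ${6t\choose 2}$ pairs or nothing.
Let $M$ be the set of chosen pairs. A triple with two vertices in one cluster belongs to $\cM$
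with probability at least $\big({6t\choose 2}+1\big)^{-2}$.
By Lemma~\ref{le:cover}, $O(\log N)$ such families cover all these triples.
We have colored the triples of $6tN$ vertices with $5N+O(\log N)$ colors and no monochromatic $H$.
\hfill$\square$

\medskip
For general $k$ we use a different arrangement. The digraphs in the next lemma were first obtained by
Anbalagan, Huang, Lovett, Norin, Vetta, and Wu~\cite{AHL}, from a theorem of Haight in additive number theory.
We include a direct proof.

\begin{lemma}\label{le:digraph}
For every $k\geq 3$ there is a finite digraph $D$ with no directed cycle of length at most $k$
(in particular, no loop), in which any $k-1$ or fewer vertices have a common in-neighbor.
\end{lemma}

\begin{proof}
The vertices are the sequences $S=(S_0,\dots,S_k)$ of subsets of $[k^k]$ such that $|S_0|=1$, and
$|S_j|\leq (k-1)^j$ and $S_0\cap S_j=\emptyset$ for $1\leq j\leq k$.
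Draw an arc $S\to S'$ if $S'_j\subseteq S_{j+1}$ for all $0\leq j<k$.
A closed walk of length $j\leq k$ through $S$ would give $S_0\subseteq S_j$, which is impossible.

Given at most $k-1$ vertices, let $S_{j+1}$ be the union of their $j$th terms, $0\leq j<k$.
Then $|S_{j+1}|\leq (k-1)^{j+1}$. Since $\sum_{j=1}^k(k-1)^j<k^k$, there is a singleton $S_0$ disjoint from
$S_1\cup\dots\cup S_k$. The resulting $S$ is a common in-neighbor.
\end{proof}

\noindent
{\it Proof of \eqref{eq:lowk}.}\enskip
Let $d$ be the number of vertices of $D$ and put $N:=\lfloor r/d\rfloor$.
Take disjoint $t$-sets $A_{a,i}$ and $U_i$, where $a\in V(D)$ and $i\in[N]$. Set
$$ A_a:=\bigcup_i A_{a,i},\qquad A:=\bigcup_a A_a,\qquad U:=\bigcup_i U_i,\qquad O_a:=\bigcup_{b:\ a\to b}A_b. $$
The color $(a,i)$ consists of the $k$-subsets of $A\setminus O_a$ meeting $A_{a,i}$, and the
$k$-subsets of $O_a\cup U$ meeting $U_i$. It is $t$-split.

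Let $E$ be a $k$-set, and let $Q$ be the set of those $b$ for which $E$ meets $A_b$.
If $E$ meets some $U_i$, then $|Q|\leq k-1$, so $Q$ has a common in-neighbor $a$.
Then $E\subseteq O_a\cup U$, and $E$ has color $(a,i)$.
If $E\subseteq A$, then $Q$ induces an acyclic subgraph of $D$, so some $a\in Q$ has no out-neighbor in $Q$.
Then $E\subseteq A\setminus O_a$, and $E$ has color $(a,i)$ for some $i$.

We have used $dN\leq r$ colors on $(d+1)tN$ vertices. So \eqref{eq:lowk} holds with $\varepsilon_k=1/d$.
\hfill$\square$

\medskip\noindent
{\it Proof of the lower bound in \eqref{eq:upG}.}\enskip
If $t=1$ or $G$ is a matching, then $\tau(G^{(k)})=\sigma(G)$ and \eqref{eq:triv} applies.
Otherwise take disjoint $t$-sets $Y_1,\dots,Y_N$. The family of $k$-sets meeting $Y_i$ in exactly one
vertex has a cross-cut of size $t$, so it is $G^{(k)}$-free. These $N$ families leave uncovered only the
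$k$-sets that meet each $Y_i$ in no vertex or in at least two.

Choose independently and uniformly a subset $Y_i'\subseteq Y_i$ with $|Y'_i|\geq 2$, and take all $k$-sets that are unions
of some of the $Y'_i$. No two of these share exactly one vertex. As $G$ has two adjacent edges, this family is $G^{(k)}$-free.
It contains a given uncovered set with probability at least $2^{-tk}$.
By Lemma~\ref{le:cover}, $N+O(\log N)$ colors suffice for $tN$ vertices.
\hfill$\square$

\section{Kernels, finding the centers with the delta-system method}

In this section and the next $G$ has $v$ vertices and $e$ edges, and $s:=ke$.
The following observation is standard, see~\cite{FJS}.

\begin{lemma}\label{le:expand}
Suppose that $\deg^*_\cF(A_i)\geq s$ for $1\leq i\leq e$. Then there are members $F_i\in\cF$ containing $A_i$
such that the sets $F_i\setminus A_i$ are disjoint from each other and from $A_1\cup\dots\cup A_e$.
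\end{lemma}

\begin{proof}
Choose the $F_i$ in order. The set $F_i\setminus A_i$ has to avoid $\bigcup_{j<i}F_j\cup\bigcup_{j>i}A_j$.
This set has fewer than $s$ elements, so some member of a $\Delta$-system of size $s$ with kernel $A_i$ will do.
\end{proof}

The {\it kernel graph} of $\cF$ consists of the pairs of kernel degree at least $s$.
By Lemma~\ref{le:expand}, if $\cF$ is $G^{(k)}$-free then its kernel graph is $G$-free.

The delta-system method goes back to Deza, Erd\H os, and Frankl~\cite{DEF}. We use it in the following form.

\begin{theorem}[F\"uredi~\cite{F83}]\label{th:hom}
For all $k$ and $s$ there is a $\gamma>0$ such that every $k$-graph $\cF$ has a $k$-partite subfamily $\cF^*$,
with parts $X_1,\dots,X_k$ and $|\cF^*|\geq\gamma|\cF|$, for which the following holds.
There is an intersection-closed family $\cJ$ of proper subsets of $[k]$ such that for each $F\in\cF^*$ the sets
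$F\cap F'$, $F'\in\cF^*\setminus\{F\}$, are exactly the sets $F\cap\bigcup_{i\in J}X_i$, $J\in\cJ$,
and all of them have kernel degree at least $s$ in $\cF^*$.
\end{theorem}

Call $z\in F$ a {\it center} of $F\in\cF$ if $\deg^*_\cF(A)\geq s$ whenever $z\in A\subsetneq F$.
The next lemma is a version of~\cite[Lemma 6.2]{F14}. Its proof follows the method of
Frankl and F\"uredi~\cite{FF}, see also~\cite{FJS}.

\begin{lemma}\label{le:center}
Suppose that $k\geq v+2$, or that $G$ is a forest and $k\geq 4$.
If $\cF\subseteq{[n]\choose k}$ is $G^{(k)}$-free, then all but $O(n^{k-2})$ of its members have a center.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:hom} to the family of members without a center, which we may assume to be nonempty.
If some $(k-2)$-subset of $[k]$ lies in no member of $\cJ$, then the members of $\cF^*$ have
distinct traces on the corresponding parts. So $|\cF^*|\leq{n\choose k-2}$ and we are done.
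We show that the opposite assumption is contradictory.

Let $Z:=\{i:[k]\setminus\{i\}\notin\cJ\}$. If $Z\subseteq\{i\}$ for some $i$, then taking intersections shows that every proper
subset of $[k]$ containing $i$ is in $\cJ$. Then the vertex of $F\in\cF^*$ in $X_i$ is a center, which is impossible.

So $|Z|\geq 2$. For distinct $a,b\in Z$, the only member of $\cJ$ that can contain $[k]\setminus\{a,b\}$
is this set itself, so it belongs to $\cJ$. Fix such $a,b$ and put $B:=[k]\setminus\{a,b\}$.
For $j\in B$, the set $B\setminus\{j\}$ is the intersection of $B$ with $[k]\setminus\{j\}$, and also with
$[k]\setminus\{a,j\}$. One of these two is in $\cJ$. Hence every subset of $B$ is in $\cJ$.

It follows that the kernel graph of $\cF$ contains a clique of size $k-2$. If $k\geq v+2$, it contains $G$.
If $G$ is a forest and $k\geq 4$, take distinct $i,j\in B$ and consider the traces of $\cF^*$ on $X_i\cup X_j$.
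They are edges of the kernel graph. Since $\{i\},\{j\}\in\cJ$, they form a graph of minimum degree at
least $s\geq v$, and this graph contains $G$. In both cases $\cF$ contains $G^{(k)}$, a contradiction.
\end{proof}

\section{Proof of the upper bounds}

Given a $G^{(k)}$-free family $\cF$, let $\cF'$ be the family of its members having a center,
and fix a center $z(F)$ in each. We first estimate $\rho_t(\cF',\mu)$.

\begin{lemma}\label{le:rhoG}
With $G$, $k$, $t$ and $m$ as in \eqref{eq:upG}, every distribution $\mu$ satisfies
$$\rho_t(\cF',\mu)\leq t\Big(\frac{t}{t+1}\Big)^{m-1}.$$
\end{lemma}

\begin{proof}
Say that a $v$-set $B$ is {\it attached} to $z$ if $B\subseteq F\setminus\{z\}$ for some $F\in\cF'$ with $z(F)=z$.
We claim that $B$ is attached to at most $t$ vertices. Suppose it is attached to $t+1=\sigma(G)$ of them,
and let $X$ attain the minimum in \eqref{eq:sigma}. Label these vertices as $z_x$, $x\in X$, and $z_f$, $f\in E(G-X)$.
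Identify $V(G)\setminus X$ with a subset of $B$. To an edge $xy$ of $G$ with $x\in X$ assign the set $\{z_x,y\}$,
and to an edge $f$ of $G-X$ assign $f\cup\{z_f\}$. As $k\geq 4$, each of these is a proper subset of a member
and contains its center. So they all have kernel degree at least $s$, and Lemma~\ref{le:expand} extends
them to a copy of $G^{(k)}$. This proves the claim.

Let $q_z$ be the probability that $v$ independent samples from $\mu$ form a $v$-set attached to $z$.
By the claim, $\sum_z q_z\leq t$. Among $k-1$ independent samples there are $m$ disjoint blocks of size $v$,
hence $p_z\leq q_z^m$. Number the vertices so that $q_1\geq q_2\geq\cdots$. Then $q_{t+1}\leq t/(t+1)$, and
$$ \rho_t(\cF',\mu)\leq\sum_{j>t}q_j^m\leq t\,q_{t+1}^{m-1}\leq t\Big(\frac{t}{t+1}\Big)^{m-1}. $$
\end{proof}

\begin{lemma}\label{le:rhoP}
Let $G$ be the path with $\ell\in\{2t+1,2t+2\}$ edges, $t\geq 1$, $k\geq 4$, and let $K$ be a constant.
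If $\max_y\mu(y)\leq K/n$, then
$$\rho_t(\cF',\mu)\leq t\,2^{1-k}+o(1)$$
as $n\to\infty$, uniformly in $\cF$ and $\mu$.
\end{lemma}

\begin{proof}
The kernel graph $\Gamma$ has no path with $\ell$ edges. So it has no subgraph of minimum degree $\ell$, and $e(\Gamma)\leq\ell n$.
Let $q_z$ be the $\mu$-measure of the neighborhood of $z$ in $\Gamma$, and number the vertices so that $q_1\geq q_2\geq\cdots$.
A center is adjacent in $\Gamma$ to the other vertices of its member, so $p_z\leq q_z^{k-1}$.

As in~\cite{F14}, we separate a set $L$ of vertices with the largest neighborhoods. Let $L:=[h]$, where $h:=\lceil\log n\rceil$.
We have $\sum_z q_z\leq 2e(\Gamma)K/n\leq 2\ell K$, and so
\begin{equation}\label{eq:tail}
  \sum_{j>h}q_j^{k-1}\leq 2\ell K\Big(\frac{2\ell K}{h}\Big)^{k-2}=o(1).
\end{equation}
The complete bipartite graph $K_{t+1,t+2}$ contains $G$. Thus any $t+1$ vertices have at most $t+1$ common neighbors,
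and at most $(t+1){h\choose t+1}$ vertices have more than $t$ neighbors in $L$. This gives
\begin{equation}\label{eq:head}
  \sum_{j\leq h}q_j\leq t+h(t+1){h\choose t+1}\frac Kn=t+o(1).
\end{equation}

Put $q:=q_{t+1}$. We claim that $q\leq\frac12+2\ell K/n$. Otherwise any two of the vertices $1,\dots,t+1$ have
more than $4\ell$ common neighbors. We can then greedily choose distinct further vertices $y_0,\dots,y_{t+1}$ such that
$y_0,1,y_1,2,\dots,t+1,y_{t+1}$ is a path of $\Gamma$. It has $2t+2\geq\ell$ edges, a contradiction.

By \eqref{eq:head} and $q_1,\dots,q_t\geq q$ we have $\sum_{t<j\leq h}q_j\leq t(1-q)+o(1)$. Together with \eqref{eq:tail} this yields
$$ \rho_t(\cF',\mu)\leq\sum_{j>t}q_j^{k-1}\leq t\,q^{k-2}(1-q)+o(1). $$
Finally, $q^{k-2}(1-q)$ is increasing on $[0,2/3]$, and its value at $1/2$ is $2^{1-k}$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:up}.
Let $\delta:=t(t/(t+1))^{m-1}$ in the case of \eqref{eq:upG}, and $\delta:=t2^{1-k}$ in the case of \eqref{eq:upP}.
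Fix $\eta>0$ and put $n:=\lceil(t+k\delta+\eta)r\rceil$.
Suppose that $r$ is large and that ${[n]\choose k}$ has an $r$-coloring with no monochromatic $G^{(k)}$.

Let $\cF_c$ consist of the $k$-sets of color $c$ that have a center in their color class, and let $\cF_0$ be the rest.
Lemma~\ref{le:center} gives $|\cF_0|=O(rn^{k-2})=O(n^{k-1})$.
Take $\xi$ and $\mu$ from Theorem~\ref{th:fix}. Then
\begin{equation}\label{eq:xi}
  \xi\geq n-tr\geq(k\delta+\eta)r.
\end{equation}
In particular $\xi\geq n/K$ and $\max_y\mu(y)\leq K/n$, for a constant $K$ independent of $r$.
By Lemma~\ref{le:rhoG} or Lemma~\ref{le:rhoP}, we have $\rho_t(\cF_c,\mu)\leq\delta+o(1)$ uniformly in $c$.
The last term of \eqref{eq:fix} is $O(1)$, so \eqref{eq:fix} gives
$$ \xi\leq k\delta r+o(r). $$
This contradicts \eqref{eq:xi}. Hence $R_r(G^{(k)})\leq n$ for all large $r$, and $\eta$ was arbitrary. \hfill$\square$

\section{Further problems}

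We have not determined the coefficient of $r$ for a fixed $k$.
By \eqref{eq:BZ} and \eqref{eq:low3},
$$ 1.2\leq\liminf_{r\to\infty}\frac{R_r(\cP_3^{(3)})}{r}\leq\limsup_{r\to\infty}\frac{R_r(\cP_3^{(3)})}{r}\leq 1.55, $$
and we do not know whether the limit exists. Our upper bound argument does not cover $k=3$ as it stands,
because the family $\cM$ of Section~\ref{S:constr} can have $\Omega(n^2)$ members, none of which has a center.

For large $k$, the excess of the coefficient of $\cP_3^{(k)}$ over $1$ is at most $k2^{1-k}$,
while Lemma~\ref{le:digraph} only shows that it is at least $2^{-(k+1)k^k}$.
It would be interesting to decide whether its decay is singly or doubly exponential.
One may also ask for the smallest $r$ with $R_r(\cP_3^{(3)})>r+6$.

\begin{thebibliography}{99}
\small

\bibitem{AFL} N. Alon, P. Frankl, and L. Lov\'asz, The chromatic number of Kneser hypergraphs,
{\it Trans. Amer. Math. Soc.} {\bf 298} (1986), 359--370.

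\bibitem{AHL} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta, and H. Wu,
Large supports are required for well-supported Nash equilibria, {\it APPROX/RANDOM 2015}, LIPIcs {\bf 40}, 78--84.

\bibitem{BCW} M. Behzad, G. Chartrand, and C. Wall, On minimal regular digraphs with given girth,
{\it Fund. Math.} {\bf 69} (1970), 227--231.

\bibitem{BZ} T. Bohman and E. Zhu, On multicolor Ramsey numbers of triple system paths of length 3,
{\it SIAM J. Discrete Math.} {\bf 37} (2023).

\bibitem{DEF} M. Deza, P. Erd\H os, and P. Frankl, Intersection properties of systems of finite sets,
{\it Proc. London Math. Soc.} {\bf 36} (1978), 369--384.

\bibitem{DR} A. Dudek and A. Ruci\'nski, Monochromatic loose paths in multicolored $k$-uniform cliques,
{\it Discrete Math. Theor. Comput. Sci.} {\bf 21} (2019).

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems,
{\it J. Combin. Theory Ser. A} {\bf 45} (1987), 226--262.

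\bibitem{F83} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star,
{\it Discrete Math.} {\bf 47} (1983), 129--132.

\bibitem{F14} Z. F\"uredi, Linear trees in uniform hypergraphs, {\it European J. Combin.} {\bf 35} (2014), 264--272.

\bibitem{FJS} Z. F\"uredi, T. Jiang, and R. Seiver, Exact solution of the hypergraph Tur\'an problem for $k$-uniform linear paths,
{\it Combinatorica} {\bf 34} (2014), 299--322.

\bibitem{GR} A. Gy\'arf\'as and G. Raeisi, The Ramsey number of loose triangles and quadrangles in hypergraphs,
{\it Electron. J. Combin.} {\bf 19}(2) (2012).

\bibitem{JPR} E. Jackowska, J. Polcyn, and A. Ruci\'nski, Multicolor Ramsey numbers and restricted Tur\'an numbers for the loose
3-uniform path of length three, {\it Electron. J. Combin.} {\bf 24}(3) (2017).

\bibitem{K} S. Kakutani, A generalization of Brouwer's fixed point theorem, {\it Duke Math. J.} {\bf 8} (1941), 457--459.

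\bibitem{KMV} A. Kostochka, D. Mubayi, and J. Verstra\"ete, Tur\'an problems and shadows II: trees,
{\it J. Combin. Theory Ser. B} {\bf 122} (2017), 457--478.

\bibitem{L} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy,
{\it J. Combin. Theory Ser. A} {\bf 25} (1978), 319--324.

\bibitem{LP1} T. {\L}uczak and J. Polcyn, On the multicolor Ramsey number for 3-paths of length three,
{\it Electron. J. Combin.} {\bf 24}(1) (2017).

\bibitem{LP2} T. {\L}uczak and J. Polcyn, The multipartite Ramsey number for the 3-path of length three,
{\it Discrete Math.} {\bf 341} (2018), 1270--1274.

\bibitem{LPR} T. {\L}uczak, J. Polcyn, and A. Ruci\'nski, On multicolor Ramsey numbers for loose $k$-paths of length three,
{\it European J. Combin.} {\bf 71} (2018), 43--50.

\bibitem{P} J. Polcyn, One more Tur\'an number and Ramsey number for the loose 3-uniform path of length three,
{\it Discuss. Math. Graph Theory} {\bf 37} (2017), 443--464.

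\bibitem{PR} J. Polcyn and A. Ruci\'nski, Refined Tur\'an numbers and Ramsey numbers for the loose 3-uniform path of length three,
{\it Discrete Math.} {\bf 340} (2017), 107--118.

\end{thebibliography}

\end{document}
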